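# Non-Abelian Flux Tubes in Mass-Deformed SQCD: World-Sheet Fermions for Arbitrary Mass and Winding

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider 1/2 BPS strings of any winding number $k$ in $\mathcal N=2$ U($N$) SQCD with $N$ flavors, broken to $\mathcal N=1$ by adjoint masses $\mu_{1,2}$. These masses enter the world-sheet theory through the right-handed fermion zero modes, previously found for $k=1$ at small and at large mass. We classify the modes for all $k$ and all nonzero $\mu_{1,2}$. Over the moduli space they form $N$ copies of the tautological bundle plus the dual. This is the bundle of the Edalati–Tong model, and it excludes $\mathcal N=(2,2)$ supersymmetry for every $k$. The kinetic metric obeys a minimum principle, which we evaluate at large mass for every $k$.

For $k=1$ we obtain an exact expression for the heterotic parameter $\delta$. With $\omega=g_2^2|\mu_2|/m_W$, it gives $|\delta|^2\simeq\omega^2/2$ at small mass. At large mass and $\mu_1=\mu_2$ it gives $|\delta|^2\simeq\omega^2/(4\ln\omega)$, which corrects the law $|\delta|^2\propto\ln\omega$ in the literature.

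## 1 Introduction

Non-Abelian strings [1, 2] relate four-dimensional gauge theories to two-dimensional sigma models. In $\mathcal N=2$ SQCD with gauge group U($N$), $N$ flavors and a Fayet–Iliopoulos term, the elementary string has orientational moduli in $CP(N-1)$. Its world-sheet theory has $\mathcal N=(2,2)$ supersymmetry. A mass for the adjoint fields leaves only $\mathcal N=1$ in the bulk, but does not change the bosonic solution.

Shifman and Yung [3] solved the Dirac equations of the elementary U(2) string at small and at large mass. They found that all zero modes survive, and concluded that $(2,2)$ supersymmetry survives too. Edalati and Tong [4] pointed out that the supertranslational and superorientational modes can mix. They proposed a $(0,2)$ gauged model for any number $k$ of strings, with a deformation parameter $\delta$ proportional to the bulk mass.

For $k=1$ this heterotic model was derived from the bulk in Refs. [5, 6]. The relation reported there, and used in Refs. [7, 8], is

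$$
|\delta|=\text{const}\cdot\omega\quad(\omega\ll1),\qquad
|\delta|=\text{const}\cdot\sqrt{\ln\omega}\quad(\omega\gg1),\qquad
\omega\equiv\frac{g_2^2|\mu_2|}{m_W}.
\tag{1.1}
$$

The second formula contradicts the proportionality proposed in Ref. [4]. To our knowledge there has been no bulk derivation at intermediate mass, and none for $k>1$.

In this paper we treat all $k$, all $N\ge2$, all gauge couplings and all nonzero $\mu_1,\mu_2$ together. We work with the classical two-derivative action. The results are as follows.

**(A)** There are exactly $2Nk$ real normalizable right-handed zero modes. Their complexification, with the connection that appears in the world-sheet action, is the holomorphic bundle

$$
E\cong V^{\oplus N}\oplus (V^*)^{\oplus N},
\tag{1.2}
$$

where $V$ is the tautological rank-$k$ bundle. Thus the holomorphic content of the Edalati–Tong proposal is exact, and $(2,2)$ supersymmetry is absent for every $k$.

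**(B)** The metric on $E$ is given by the minimum principle (5.2). Its large-mass form on the first summand, for every $k$, is Eq. (6.4).

**(C)** For $k=1$ the heterotic coupling is determined by the ratio of two radial minima, Eqs. (5.5)–(5.7). This gives

$$
|\delta|^2\simeq\frac{\omega^2}{2}\quad(\mu_{1,2}\to0),\qquad
|\delta|^2=\frac{\omega^2}{4\ln\omega+O(1)}\quad(\mu_1=\mu_2\to\infty).
\tag{1.3}
$$

A logarithmic law as in (1.1) does hold for $|\mu_1|>|\mu_2|$, and we find its coefficient. For $|\mu_1|<|\mu_2|$ and large mass, the world-sheet coupling leaves the range covered by the gauged model.

The method is to split the Dirac equations into a holomorphic half and a gauge-fixing half. Reading localized modes off a quotient of holomorphic matrices, with a residue pairing, is familiar from seven-brane models [9]. Bundles of Majorana zero modes over Abelian vortex moduli spaces, for a different coupling, were discussed in Ref. [10].

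## 2 The bulk theory

Split any $N\times N$ matrix as $X=X_1+X_2$, where $X_1=(\mathrm{Tr}X/N)\,\mathbf 1$ and $X_2$ is traceless. It is convenient to regard the couplings and masses as operators,

$$
GX=g_1^2X_1+g_2^2X_2,\qquad \mu X=\mu_1X_1+\mu_2X_2 .
\tag{2.1}
$$

The operator $\bar\mu$ has the conjugate masses. These operators commute with covariant derivatives and with similarity transformations. We write $|X|^2=\mathrm{Tr}X^\dagger X$ and $|X|_G^2=\mathrm{Tr}X^\dagger G^{-1}X$.

The quarks $q$ and $\tilde q$ are color–flavor matrices, and $\mathcal A$ is the adjoint superfield. The superpotential is

$$
\mathcal W=\sqrt2\,\mathrm{Tr}\,\tilde q\mathcal Aq+\mathrm{Tr}\,\mathcal A\,\mu\mathcal A .
\tag{2.2}
$$

At $\tilde q=\mathcal A=0$ the bosonic Lagrangian is

$$
\tfrac12|F_{mn}|_G^2+|\nabla_mq|^2+\tfrac14\mathrm{Tr}\,(qq^\dagger-\xi)\,G(qq^\dagger-\xi).
\tag{2.3}
$$

For $N=2$ these are the conventions of Ref. [3]. The vacuum is $q=\sqrt\xi\,\mathbf 1$, and $m_W=g_2\sqrt\xi$. At large $\mu_i$ the spectrum contains light multiplets with masses

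$$
\kappa_i=\xi/|\mu_i| .
\tag{2.4}
$$

Throughout, $\mu_1\mu_2\ne0$.

## 3 Non-Abelian strings

Let $z=x_1+ix_2=re^{i\alpha}$. Define $D,\bar D=\nabla_1\mp i\nabla_2$ and $\partial,\bar\partial=\partial_1\mp i\partial_2$. The string has $\tilde q=\mathcal A=0$ and obeys

$$
\bar Dq=0,\qquad [D,\bar D]=2F_{12}=G(\xi-qq^\dagger).
\tag{3.1}
$$

We use the standard moduli-matrix description [11],

$$
q=S^{-1}H(z),\qquad \bar D=S^{-1}\bar\partial\,S .
\tag{3.2}
$$

Here $H$ is polynomial in $z$ and holomorphic in the moduli $t^p$, and $\det H$ has degree $k$. The solutions are smooth, depend smoothly on the moduli, and approach the vacuum exponentially. Existence theorems for diagonal solutions can be found in Ref. [12].

When the moduli vary along the string, Gauss's law fixes the covariant derivative in the moduli directions to be $\nabla_{\bar p}=S^{-1}\partial_{\bar p}S$ [13]. Therefore

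$$
\nabla_{\bar p}\,q=0,\qquad[\nabla_{\bar p},\bar D]=0 .
\tag{3.3}
$$

Let $V$ be the space of rational column vectors $u(z)$ that vanish at infinity and for which $Hu$ is polynomial. Its dimension is $k$. A basis, arranged as an $N\times k$ matrix, has the form $\varphi^T(z-Z)^{-1}$, and a change of basis acts on $(Z,\varphi)$ by GL($k$). Thus $V$ is the tautological bundle in the quotient description of the moduli space [1, 11].

For $k=1$ the moduli are the center $z_0$ and a unit vector $n$, defined up to a phase. At $z_0=0$ and $n=(1,0,\dots,0)^T$,

$$
q=\mathrm{diag}(\phi_1e^{i\alpha},\phi_2,\dots,\phi_2).
$$

Set $w_j=\phi_j^2$ and $h_j=r\phi_j'/\phi_j$, and let $w,h$ be the corresponding diagonal matrices. Then

$$
rw'=2hw,\qquad h'=\tfrac r2\,G(w-\xi),\qquad h(0)=nn^\dagger,\qquad h(\infty)=0 .
\tag{3.4}
$$

Here $w_1\sim r^2$ at the origin, while $w_2$ is bounded away from zero. The function $f_3=h_1-h_2$ satisfies $f_3'=\frac12g_2^2r(w_1-w_2)$. Hence

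$$
\int_0^\infty r\,(w_2-w_1)\,dr=\frac{2}{g_2^2}.
\tag{3.5}
$$

## 4 Fermion zero modes

### 4.1 The Dirac equations

The left-handed zero modes do not depend on $\mu$ [3, 4]. The right-handed ones reside in the fields called $\lambda^{22}$ and $\bar{\tilde\psi}_{\dot1}$ in Refs. [3, 6]. After constant rescalings we call them $a$ and $\eta$. Their Dirac equations are

$$
\bar D\eta=aq,\qquad Da=G(\eta q^\dagger)-G\bar\mu\,a^\dagger,
\tag{4.1}
$$

and their kinetic norm is $\int(|a|_G^2+|\eta|^2)$. At $\mu=0$ these are the linearized equations (3.1) together with Gauss's law. Differentiating (3.1) shows that they are then solved by $\eta=\nabla_pq$, $a=[\bar D,\nabla_p]$, which confirms (3.3) for any $G$.

The mass term makes (4.1) only real-linear. We complexify by treating $b=a^\dagger$ and $\rho=\eta^\dagger$ as independent fields. For $\Psi=(a,\eta,b,\rho)$ the equations become

$$
\bar D\eta=aq,\qquad \bar Db=G(q\rho)-G\mu\,a,
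\tag{4.2}
$$

$$
D\rho=q^\dagger b,\qquad Da=G(\eta q^\dagger)-G\bar\mu\,b .
\tag{4.3}
$$

The norm is

$$
\|\Psi\|^2=\int d^2x\,\big(|a|_G^2+|\eta|^2+|b|_G^2+|\rho|^2\big).
$$

Let $E$ be the space of normalizable solutions. The conjugation $\Psi^c=(b^\dagger,\rho^\dagger,a^\dagger,\eta^\dagger)$ exchanges (4.2) and (4.3). The physical modes are those with $\Psi^c=\Psi$.

Call $\Psi$ *closed* if it has finite norm and obeys (4.2). For any $\sigma,\tau$ in the Sobolev space $H^1$, the configuration

$$
d(\sigma,\tau)=\big(\bar D\sigma,\ \sigma q,\ G(q\tau)-G\mu\sigma,\ \bar D\tau\big)
\tag{4.4}
$$

is closed, because $\bar Dq=0$. Call such configurations *exact*. Integration by parts shows that Eqs. (4.3) say precisely that $\Psi$ is orthogonal to all exact configurations.

We need the estimate

$$
\|d(\sigma,\tau)\|\ge c\,\|(\sigma,\tau)\|_{H^1},\qquad c>0 .
\tag{4.5}
$$

The first and last entries of (4.4) control the gradients, up to a term proportional to $F_{12}$, which decays. The middle entries control $|\sigma|^2+|\tau|^2$ outside a large disc, where $q$ is uniformly invertible. So (4.5) holds up to the $L^2$ norm on a disc. By Rellich's compactness theorem this remainder can be dropped if $d$ has no kernel. It has none: $\sigma q=0$ gives $\sigma=0$, and then $q\tau=0$ gives $\tau=0$.

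By (4.5) the exact configurations form a closed subspace. Therefore

$$
E\cong\{\text{closed}\}/\{\text{exact}\},
\tag{4.6}
$$

and **the zero mode is the element of least norm in its class.** It is smooth by ellipticity.

The remaining spinor components of these fermions obey the adjoint of (4.1), namely $d(\sigma,\tau)+d(\sigma,\tau)^c=0$. The two terms are orthogonal, since the second obeys (4.3). So by (4.5) these components have no zero modes.

### 4.2 Solving the holomorphic half

For a smooth closed $\Psi$ define

$$
s=(G\mu)^{-1}b,\qquad M=q^{-1}(\eta+sq).
$$

The flavor matrix $M$ is gauge invariant and may be singular at the zeros of $\det q$. Using $q\,\mu^{-1}(\rho q)=\mu^{-1}(q\rho)\,q$, we can rewrite Eqs. (4.2) as

$$
b=G\mu s,\qquad \eta=qM-sq,\qquad \rho=(\mu\bar\partial M)\,q^{-1},\qquad a=\mu^{-1}(q\rho)-\bar Ds .
\tag{4.7}
$$

Adding $d(\sigma,\tau)$ acts by

$$
M\to M+\mu^{-1}(\tau q),\qquad s\to s+\mu^{-1}(q\tau)-\sigma .
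\tag{4.8}
$$

Let $\mathrm{Mat}$ denote the entire matrix functions of $z$. We claim that

$$
E\cong Q\equiv\frac{H^{-1}\mathrm{Mat}}{\mu^{-1}(\mathrm{Mat}\,H)} .
\tag{4.9}
$$

To define the map, choose a smooth $\tau$ with $\bar D\tau=\rho$, imposing no condition at infinity. This is possible by (3.2) and the solvability of the $\bar\partial$ equation in the plane. Then

$$
M_0=M-\mu^{-1}(\tau q)
$$

is holomorphic away from the zeros of $\det q$, and $HM_0=SqM_0$ is smooth. So $M_0\in H^{-1}\mathrm{Mat}$. A different choice of $\tau$ changes $\tau q$ by an element of $\mathrm{Mat}\,H$. Hence the class of $M_0$ in $Q$ is well defined, and by (4.8) it vanishes on exact configurations.

*The map is injective.* If the class vanishes, $\tau$ can be chosen so that $M=\mu^{-1}(\tau q)$. Outside a disc $M$ is square integrable, so $\tau$ and $\sigma=\mu^{-1}(q\tau)-s$ are square integrable. Equations (4.7) then give $\Psi=d(\sigma,\tau)$. Since $\Psi$ has finite norm, $\sigma$ and $\tau$ lie in $H^1$, and $\Psi$ is exact.

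*The map is surjective.* Fix a smooth, compactly supported function $\theta$ equal to 1 on a disc $|z|<r_0$ that contains the zeros of $\det q$. Given $M_0$, insert

$$
M=\theta M_0,\qquad s=0
\tag{4.10}
$$

in (4.7). The result is smooth, closed and compactly supported. The choice $\tau=(\theta-1)(\mu M_0)q^{-1}$ shows that its class is $M_0$.

Every $M_0$ is uniquely the sum of its principal parts and an entire function. Therefore

$$
Q=W\oplus W',\qquad W=V\otimes(\mathbb C^N)^*,\qquad W'=\mathrm{Mat}/\mu^{-1}(\mathrm{Mat}\,H).
\tag{4.11}
$$

Both summands have dimension $Nk$. This gives $2Nk$ real zero modes for all nonzero masses.

The bilinear form $B(\Psi,\Psi')=\langle\Psi^c,\Psi'\rangle$ on $E$ is nondegenerate. It vanishes when one argument is closed and the other exact, so we may evaluate it on the representatives (4.10):

$$
B=\int d^2x\;\bar\partial(\theta^2)\,\mathrm{Tr}\,M_0\,\mu M_0'=-2\pi\sum\mathrm{Res}\ \mathrm{Tr}\,M_0\,\mu M_0' .
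\tag{4.12}
$$

This vanishes on $W'\times W'$, where there are no poles. It also vanishes on $W\times W$, where the trace falls off as $z^{-2}$. Hence $B$ identifies $W'$ with $W^*$.

## 5 Effective world-sheet theory

### 5.1 Arbitrary winding

Let the moduli and the Grassmann coefficients of the zero modes depend on $x_0,x_3$, and substitute in the bulk kinetic terms. The right-handed fermions become a real section $\chi$ of $E$, with Lagrangian

$$
\tfrac i2\langle\chi,\mathcal D_L\chi\rangle,\qquad \mathcal D=\Pi\nabla ,
\tag{5.1}
$$

where $\Pi$ is the orthogonal projector on $E$. The bosons and left-handed fermions are as at $\mu=0$. The four-fermion term is fixed by $(0,2)$ supersymmetry in terms of the curvature of $\mathcal D$ [14]. So we need only determine $\mathcal D$ and the metric.

Take $M_0$ holomorphic in the moduli, and let $\Psi_0$ be its representative (4.10). By (3.3), $\nabla_{\bar p}\Psi_0=0$ and $\nabla_{\bar p}$ commutes with $d$. The zero mode is $\Psi=\Psi_0+d(\sigma,\tau)$, and so

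$$
\mathcal D_{\bar p}\Psi=\Pi\,d(\nabla_{\bar p}\sigma,\nabla_{\bar p}\tau)=0 .
$$

Such sections give local frames of $W$ and $W'$. Thus (4.9) is an isomorphism of holomorphic bundles, and $\mathcal D$ is the Chern connection, the unique metric connection with this $(0,1)$ part. Together with (4.11) and (4.12), this proves (1.2).

The metric follows from (4.6)–(4.8):

$$
\|M_0\|^2=\min\int d^2x\,\Big\{|qM-sq|^2+|\mu^{-1}(q\rho)-\bar Ds|_G^2+|G\mu s|_G^2+|\rho|^2\Big\}.
\tag{5.2}
$$

Here $M=\theta M_0+\mu^{-1}(\tau q)$ and $\rho=(\mu\bar\partial M)q^{-1}$, and the minimum is over $s,\tau\in H^1$.

**Comparison with the gauged model.** The U($k$) model of Ref. [4] contains chiral fields $Z$, $\varphi$ and $\Sigma$. The Fermi partners of $Z$ and $\varphi$ have $E$-terms $[\Sigma,Z]$ and $\Sigma\varphi$. The former also has a $J$-term $\delta\,\Sigma$, up to normalization.

On the Higgs branch, the massless Fermi fields and their conjugates are therefore quadruples $(\lambda_Z,\lambda_\varphi,\tilde\lambda_Z,\tilde\lambda_\varphi)$ satisfying

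$$
\delta\,\lambda_Z+[\tilde\lambda_Z,Z]+\varphi\tilde\lambda_\varphi=0,\qquad\text{modulo}\quad\big([\sigma,Z],\ \sigma\varphi,\ -\delta\,\sigma,\ 0\big).
\tag{5.3}
$$

For $\delta\ne0$ we can set $\tilde\lambda_Z=0$ and solve for $\lambda_Z$. What remains is $(\lambda_\varphi,\tilde\lambda_\varphi)$, which is exactly the bundle (1.2).

**Absence of enhancement.** Supercharges of the second chirality, acting in the usual way $\delta t\propto\epsilon\chi$, would identify $\chi$ with a tangent vector carrying the Levi-Civita connection. Then $E$ would be holomorphically isomorphic to $T\oplus T^*$, where $T$ is the tangent bundle of the moduli space.

Consider the diagonal solution $H=\mathrm{diag}(z^k,1,\dots,1)$. Its color–flavor rotations sweep out a $CP(N-1)$. There $V$ is spanned by $n/z,\dots,n/z^k$, so $V=\mathcal O(-1)^{\oplus k}$. On a projective line in this submanifold,

$$
E=\mathcal O(-1)^{\oplus Nk}\oplus\mathcal O(1)^{\oplus Nk}.
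$$

This bundle admits no nonzero map from $\mathcal O(2)$. But $T$ contains the tangent bundle $\mathcal O(2)$ of the line. Hence there is no enhancement for any $k$ or any nonzero masses.

### 5.2 The elementary string

For $k=1$ the elements of $W$ are $M_0=nu/(z-z_0)$, with $u$ a row vector. The space $W'$ is spanned by constant matrices. Rotations about the string axis act on $W$ and $W'$ with different weights, so the two are orthogonal. Thus $\mathcal D$ preserves $W$, and conjugation maps $W$ to $W'$. The right-handed fermions can therefore be viewed as a complex section of $W$.

Write $u=\zeta n^\dagger+u_\perp$ with $u_\perp n=0$. Translation and color–flavor symmetry give

$$
\|M_0\|^2=A_\parallel|\zeta|^2+A_\perp|u_\perp|^2
$$

with constants $A_\parallel$ and $A_\perp$.

Use the U(1)-covariant derivative $\nabla n=dn-n(n^\dagger dn)$, for which $\nabla_{\bar p}n=0$. The $(0,1)$ part of the connection is then

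$$
\mathcal D_{\bar p}(\zeta,u_\perp)=\big(\partial_{\bar p}\zeta,\ \nabla_{\bar p}u_\perp+\zeta\,\nabla_{\bar p}n^\dagger\big).
$$

The $(1,0)$ part follows from Hermiticity. In terms of canonically normalized fields $\zeta_R\propto\sqrt{A_\parallel}\,\zeta$ and $\bar\chi_R\propto\sqrt{A_\perp}\,u_\perp$, the Lagrangian (5.1) becomes

$$
\bar\zeta_R\,i\partial_L\zeta_R+\bar\chi_R\,i\nabla_L\chi_R+\big[\tilde\gamma\,(i\partial_L\bar n)\chi_R\,\zeta_R+\text{H.c.}\big].
\tag{5.4}
$$

We have absorbed the phase of $\tilde\gamma$ in $\zeta_R$. This is the bilinear part of the heterotic model, in the normalization of Eq. (2.28) of Ref. [8]. We find

$$
\tilde\gamma^2=\frac{A_\perp}{A_\parallel}.
\tag{5.5}
$$

The parameter of the gauged model is related to it by $\tilde\gamma^2=2|\delta|^2/(1+2|\delta|^2)$ [8].

The minimizer in (5.2) is unique, so it shares the symmetries of its class. For $A_\perp$, take a unit vector $u$ with $un=0$ and set

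$$
M=\frac{y(r)}{z}\,nu,\qquad q^{-1}sq=\frac{y(r)-x(r)}{z}\,nu .
$$

Since $\bar\partial(y/z)=y'/r$ for $r>0$, we get

$$
A_\perp=2\pi\min_{y(0)=1}\int_0^\infty\frac{dr}{r}\left\{w_1x^2+\frac{w_1}{w_2}\Big[\frac{x'^2}{g_2^2}+g_2^2|\mu_2|^2(y-x)^2\Big]+\frac{|\mu_2|^2y'^2}{w_2}\right\}.
\tag{5.6}
$$

For $A_\parallel$, set $M=y/z$ and $s=(y-x)/z$, where $x$ and $y$ are complex diagonal matrices of the same form as $w$. Then

$$
A_\parallel=2\pi\min_{y(0)=nn^\dagger}\int_0^\infty\frac{dr}{r}\left\{|w^{1/2}x|^2+|x'|_G^2+|G\mu(y-x)|_G^2+|(\mu y')w^{-1/2}|^2\right\}.
\tag{5.7}
$$

Both minima are over all functions for which the integral converges. Equations (5.5)–(5.7) hold for all masses and couplings.

As a check, take $N=2$ and real $\mu_2$. The Euler–Lagrange equations of (5.6) are then the radial Dirac equations of Sect. 4.2 of Ref. [3], with $\psi_-=\phi_1x/r$ and $\psi_+=-\mu_2y'/(r\phi_2)$.

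For $g_1=g_2$ and $\mu_1=\mu_2$ we have $w_2=\xi>w_1$, and only the first diagonal entries of $x,y$ contribute to (5.7). The integrand of (5.6) is then smaller than that of (5.7), term by term. So in this case $0<\tilde\gamma<1$, and $\delta$ is finite, at every mass.

## 6 Dependence on the mass

### 6.1 The small-$\mu$ limit

Two auxiliary minima can be found exactly:

$$
\min_{x(0)=nn^\dagger}\int\frac{dr}{r}\big\{|w^{1/2}x|^2+|x'|_G^2\big\}=\frac\xi2,\qquad
\min_{y(0)=1}\int\frac{dr}{r}\,\frac{g_2^2w_1y^2+y'^2}{w_2}=\frac{g_2^2}{2}.
\tag{6.1}
$$

Indeed, Eq. (3.4) gives

$$
\Big(\frac{G^{-1}h'}{r}\Big)'=\frac{wh}{r},\qquad\Big(\frac{f_3'}{rw_2}\Big)'=\frac{g_2^2w_1f_3}{rw_2}.
$$

So the minimizers are $x=h$ and $y=f_3$, and each integral reduces to a boundary term at the origin.

Convergence of (5.7) forces $x(0)=y(0)$. Dropping its last two terms gives $A_\parallel\ge\pi\xi$. The trial functions $x=h$, $y=\theta\,nn^\dagger$, with radial $\theta$, give $A_\parallel\le\pi\xi+O(|\mu_1|^2+|\mu_2|^2)$.

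In (5.6), the choice $x=0$, $y=f_3$ gives an upper bound. Dropping $x'^2$ and minimizing over $x$ pointwise gives a lower bound:

$$
\frac{\pi g_2^2|\mu_2|^2}{1+g_2^2|\mu_2|^2/\min w_2}\le A_\perp\le\pi g_2^2|\mu_2|^2 .
$$

Since $g_2^2|\mu_2|^2=\xi\omega^2$, we conclude that $\tilde\gamma\le\omega$ for all masses, and that

$$
\tilde\gamma=\omega\,\big[1+O(|\mu_1|^2+|\mu_2|^2)\big].
\tag{6.2}
$$

This is the first formula in (1.3). The slope does not depend on $N$, $g_1$ or $\mu_1$.

### 6.2 The large-$\mu$ limit for arbitrary winding

Fix the background and the ratio $\mu_1/\mu_2$. Use units with $m_W=1$ and put $L=\ln\omega$. Then $\kappa_2=1/\omega$. Below, $C$ denotes constants independent of $\omega$.

Define

$$
J[M]=\int d^2x\,\big(|qM|^2+|\rho|^2\big),
$$

and let $J_{\min}$ be its minimum over the same $M$ as in (5.2). Then

$$
\|M_0\|^2=J_{\min}\,\big[1+O(\omega^{-2})\big].
\tag{6.3}
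$$

For the upper bound, set $s=0$ and use $|\mu^{-1}(q\rho)|_G^2\le C\omega^{-2}|\rho|^2$. For the lower bound, note that $|sq|^2\le\varepsilon|G\mu s|_G^2$ with $\varepsilon=C\omega^{-2}$. Hence

$$
|qM|^2\le(1+\varepsilon)|qM-sq|^2+(1+\varepsilon^{-1})|sq|^2\le(1+\varepsilon)\big(|qM-sq|^2+|G\mu s|_G^2\big).
$$

Now take $M_0\in W$ and let $R=\lim_{z\to\infty}zM_0$, with trace part $R_1$ and traceless part $R_2$. We show that

$$
\|M_0\|^2=c(M_0)+2\pi\xi\sum_{i=1,2}|R_i|^2\Big(\ln\frac{2}{\kappa_i}-\gamma_E\Big)+o(1).
\tag{6.4}
$$

Here $\gamma_E$ is Euler's constant, and the mass-independent term is

$$
c(M_0)=\lim_{r\to\infty}\Big[\int_{|z|<r}|qM_0|^2-2\pi\xi|R|^2\ln r\Big].
$$

*Trial function.* As in Ref. [3], the tail is described by Bessel functions:

$$
M_B=\sum_i\kappa_irK_1(\kappa_ir)\frac{R_i}{z},\qquad P=-\frac1\xi\sum_i\mu_i\kappa_i^2K_0(\kappa_ir)R_i .
$$

These satisfy $\mu\bar\partial M_B=\xi P$ for $r>0$, and $\bar\mu\,\partial P=\xi M_B$ in the whole plane. Take

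$$
M_*=M_0+(1-\theta)(M_B-R/z).
$$

On the support of $\bar\partial\theta$ we have $M_B-R/z=O(L/\omega^2)$. Everywhere, $|P|\le C(L+|\ln r|)/\omega$.

Choose a fixed radius $r_1$ beyond the support of $\theta$. The region $r<r_1$ contributes $\int_{r<r_1}|qM_0|^2+o(1)$ to $J[M_*]$. For $r>r_1$, subtract $\xi(|M_B|^2+|P|^2)$ from the integrand. The difference is bounded by $C/r^3$ and tends to $|qM_0|^2-\xi|R|^2/r^2$. The subtracted term integrates to

$$
2\pi\xi\sum_i|R_i|^2\,\kappa_ir_1K_0(\kappa_ir_1)K_1(\kappa_ir_1)=2\pi\xi\sum_i|R_i|^2\Big(\ln\frac2{\kappa_ir_1}-\gamma_E\Big)+o(1).
$$

By dominated convergence, $J[M_*]$ equals the right-hand side of (6.4).

*Lower bound.* Every admissible $M$ is $M_*+\mu^{-1}Y$ with $Y=\tau q$. Put $j=J[\mu^{-1}Y]$ and $\Omega=q^\dagger q$. Using $\bar\mu\,\partial P=\xi M_B$, we can write the cross term in $J[M]$ as twice the real part of

$$
\int\mathrm{Tr}\,(\Omega M_*-\xi M_B)^\dagger\mu^{-1}Y+\int\mathrm{Tr}\,\big[(\mu\bar\partial M_*)\Omega^{-1}-P\big]^\dagger\bar\partial Y .
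\tag{6.5}
$$

The first bracket is $O(1/r)$ at the origin and $O(1/r^2)$ at infinity, so it is bounded in $L^{4/3}$. The second bracket has $L^2$ norm $O(L/\omega)$, because $\Omega\to\xi$ exponentially.

Next, $\|\nabla Y\|_2=\|\bar\partial Y\|_2\le C\sqrt j$. Also $\|Y\|_2\le C\omega\sqrt j$. Outside the core this follows from the term $|q\,\mu^{-1}Y|^2$ in $j$, and inside it then follows from the Poincaré inequality. The two-dimensional inequality $\|Y\|_4^2\le C\|Y\|_2\|\nabla Y\|_2$ now gives $\|Y\|_4\le C\sqrt{\omega j}$.

By Hölder's inequality, (6.5) is at most $C\sqrt{j/\omega}$ in absolute value. Therefore

$$
J[M]\ge J[M_*]+j-C\sqrt{j/\omega}\ge J[M_*]-C/\omega .
$$

Together with (6.3), this proves (6.4).

In the $\mathcal N=1$ limit the norm on $W$ thus stays finite precisely when $R=0$. If $\nu$ is the rank of $\varphi$, these modes span $N(k-\nu)$ complex dimensions. For $k=1$ there are none, as observed in Ref. [3]. For $k>N$ there are always at least $N(k-N)$.

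### 6.3 The elementary string at large $\mu$

For $k=1$ and $|u|=1$ we have $|qM_0|^2=w_1/r^2$, whatever the direction of $u$. So $c(M_0)$ is the same for $A_\parallel$ and $A_\perp$. Moreover, $|R_1|^2=1/N$ in the first case and $R_1=0$ in the second. Equation (6.4) gives $A_{\parallel,\perp}=2\pi\xi L+O(1)$ and

$$
1-\tilde\gamma^2=\frac{\ln|\mu_1/\mu_2|+o(1)}{N\ln\omega}.
\tag{6.6}
$$

Thus $\tilde\gamma\to1$. At this value the world-sheet symmetry is enhanced, which Ref. [15] related to the chiral symmetry of $\mathcal N=1$ SQCD. The approach to the limit depends on the ratio of the masses.

For $|\mu_1|>|\mu_2|$ we get a logarithmic law,

$$
|\delta|^2\simeq\frac{N\ln\omega}{2\ln|\mu_1/\mu_2|}.
$$

For $|\mu_1|<|\mu_2|$ we get $\tilde\gamma>1$ at large mass. The Lagrangian (5.4) remains valid, but no value of $\delta$ reproduces it.

The superpotential used in Refs. [5, 7] has $\mu_1=\mu_2$. In this case the $1/\ln\omega$ term in (6.6) cancels, and we must look further.

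Let $\mu_1=\mu_2=\mu$. In the parallel sector of $J$ the second diagonal entry of $y$ decouples and vanishes. Hence $J_{\min}=2\pi I_1$ in the parallel sector and $J_{\min}=2\pi I_2$ in the transverse sector, where

$$
I_j=\min_{y(0)=1}\int_0^\infty\frac{dr}{r}\Big\{w_1y^2+\frac{|\mu|^2y'^2}{w_j}\Big\}=\xi L+O(1).
\tag{6.7}
$$

Let $y_j$ be the minimizers. They satisfy $0\le y_j\le1$, since replacing $y$ by $\min(|y|,1)$ does not increase the integral. Define $p_j=-|\mu|^2y_j'/(rw_j)$. The Euler–Lagrange equation and an integration by parts give

$$
p_j'=-\frac{w_1y_j}{r},\qquad p_j(0)=I_j,\qquad p_j(\infty)=0 .
$$

It follows that

$$
0\le p_j\le I_j,\qquad I_j-p_j(r)\le\int_0^r\frac{w_1(r')}{r'}\,dr'\le C\ln(2+r).
\tag{6.8}
$$

The Wronskian of the two solutions obeys

$$
(p_1y_2-p_2y_1)'=\frac{r\,(w_1-w_2)}{|\mu|^2}\,p_1p_2 .
$$

Integrating, we obtain the exact identity

$$
I_1-I_2=\frac1{|\mu|^2}\int_0^\infty r\,(w_2-w_1)\,p_1p_2\,dr .
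\tag{6.9}
$$

By (6.8), $|p_1p_2-I_1I_2|\le CL\ln(2+r)$, while $w_2-w_1$ decays exponentially. So the integral is fixed by the flux (3.5):

$$
I_1-I_2=\frac{2I_1I_2}{g_2^2|\mu|^2}+O\Big(\frac L{\omega^2}\Big)=\frac{2\xi L^2+O(L)}{\omega^2}.
$$

The errors in (6.3) are also $O(L/\omega^2)$. Therefore

$$
A_\parallel-A_\perp=\frac{4\pi\xi L^2+O(L)}{\omega^2}.
$$

Dividing by $A_\parallel=2\pi\xi L+O(1)$, we arrive at

$$
1-\tilde\gamma^2=\frac{2\ln\omega+O(1)}{\omega^2},\qquad |\delta|^2=\frac{\omega^2}{4\ln\omega+O(1)} .
\tag{6.10}
$$

This is the second formula in (1.3). Its leading coefficient is independent of $N$ and $g_1/g_2$.

## 7 Limits of applicability

The derivation is classical and keeps two derivatives. It takes the bosonic solutions, with the properties listed in Sect. 3, as given. The four-fermion terms follow from $(0,2)$ supersymmetry and were not computed independently. At intermediate mass, Eqs. (5.6) and (5.7) are exact, but they involve the string profiles, which are not known in closed form.

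At large mass the modes with $R\neq0$ extend to distances $1/\kappa_i$. The two-derivative action therefore applies only at energies well below $\kappa_i$. To describe the strong dynamics of the sigma model one needs $|\mu_i|\ll\xi/\Lambda_{CP(N-1)}$, as explained in Ref. [3]. At weak bulk coupling this leaves a wide window with $\omega\gg1$.

For $k>1$ the agreement with the gauged model concerns the holomorphic bundle. We do not claim that the metric (5.2) coincides with the metric of that model.

## 8 Conclusions

The adjoint mass affects the world-sheet fermions in two separate ways. As soon as it is nonzero, it changes their holomorphic bundle from $T\oplus T^*$ to (1.2), for every winding number. All further dependence on the masses lies in the metric (5.2).

For the elementary string with $\mu_1=\mu_2$, the proportionality between $\delta$ and $\mu$ proposed in Ref. [4] holds at large mass up to a factor $(\ln\omega)^{-1/2}$. Results obtained within the heterotic model as functions of $\delta$, such as its large-$N$ solution [7], are unaffected. Their translation to bulk parameters should use (1.3) in place of (1.1).

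Several questions remain.

(i) Is $\tilde\gamma<1$ at every mass when $\mu_1=\mu_2$ but $g_1\neq g_2$? We have shown this only at small and at large mass.

(ii) What is the quantum behavior of the model with $\tilde\gamma>1$, which the string realizes for $|\mu_1|<|\mu_2|$?

(iii) For $k>1$ the number of modes with finite norm in the $\mathcal N=1$ limit jumps with the rank of $\varphi$. It would be interesting to see how this affects the reconnection of strings.

## References

[1] A. Hanany and D. Tong, *Vortices, instantons and branes*, hep-th/0306150.

[2] R. Auzzi, S. Bolognesi, J. Evslin, K. Konishi and A. Yung, *Nonabelian superconductors: vortices and confinement in N=2 SQCD*, hep-th/0307287.

[3] M. Shifman and A. Yung, *Non-Abelian flux tubes in N=1 SQCD: supersizing world-sheet supersymmetry*, hep-th/0501211.

[4] M. Edalati and D. Tong, *Heterotic vortex strings*, hep-th/0703045.

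[5] M. Shifman and A. Yung, *Heterotic flux tubes in N=2 SQCD with N=1 preserving deformations*, arXiv:0803.0158.

[6] P. A. Bolokhov, M. Shifman and A. Yung, *Description of the heterotic string solutions in U(N) SQCD*, arXiv:0901.4603.

[7] M. Shifman and A. Yung, *Large-N solution of the heterotic N=(0,2) two-dimensional CP(N−1) model*, arXiv:0803.0698; see Eq. (2.16).

[8] P. A. Bolokhov, M. Shifman and A. Yung, *Description of the heterotic string solutions in the M model*, arXiv:0903.1089; see Eqs. (2.28) and (2.29).

[9] S. Cecotti, C. Córdova, J. J. Heckman and C. Vafa, *T-branes and monodromy*, arXiv:1010.5780.

[10] Á. Nagy, *Conjugate linear perturbations of Dirac operators and Majorana fermions*, arXiv:2110.05326.

[11] M. Eto, Y. Isozumi, M. Nitta, K. Ohashi and N. Sakai, *Solitons in the Higgs phase: the moduli matrix approach*, hep-th/0602170.

[12] E. H. Lieb and Y. Yang, *Non-Abelian vortices in supersymmetric gauge field theory via direct methods*, arXiv:1106.1626; S. Chen and Y. Yang, *Existence of multiple vortices in supersymmetric gauge field theory*, arXiv:1203.3071.

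[13] M. Eto, Y. Isozumi, M. Nitta, K. Ohashi and N. Sakai, *Manifestly supersymmetric effective Lagrangians on BPS solitons*, hep-th/0602289.

[14] C. M. Hull and E. Witten, Phys. Lett. B **160** (1985) 398; M. Dine and N. Seiberg, Phys. Lett. B **180** (1986) 364.

[15] X. Cui and M. Shifman, *Perturbative aspects of heterotically deformed CP(N−1) sigma model. I*, arXiv:1009.4421.
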